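\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FP}{\textnormal{FP}}
\newcommand{\sharpP}{\textnormal{\#P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\vote}[1]{\langle #1\rangle}

\title{Short Proofs for Counting Control in Noisy Elections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wojtas, Magiera, Mi\k{a}sko, and Faliszewski classified the complexity
of counting the ways to make a candidate win, or lose, by adding or
deleting candidates or voters. Their classification covers Plurality,
$k$-Approval, Approval, Condorcet, and Maximin, with unrestricted and
with single-peaked preferences. We give a short proof of all of it. The
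algorithms for $k$-Approval follow from two score formulas and one
summation lemma. The hardness results follow by direct reductions from
counting exact covers, and no earlier result on control is needed. A few
of the completeness results come out in a stronger form.
\end{abstract}

\section{Introduction}

Who is going to win an election if we know everybody's preferences, but
not who will take part? Suppose that $s$ of the undecided voters show
up, with all groups of that size equally likely. A candidate's chance of
winning is then proportional to the number of groups that make this
candidate the winner. Uncertainty about who runs leads to a similar
count. These are counting variants of the control problems of Bartholdi,
Tovey, and Trick~\cite{btt}.

Wojtas, Magiera, Mi\k{a}sko, and Faliszewski~\cite{wmmf}, extending a
conference paper~\cite{wf}, determined the complexity of these problems
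for five voting rules. Their main result is the classification in their
Table~1, which we restate as Theorem~\ref{thm:main}. Its proof uses
three separate dynamic programs, several new reductions, and reductions
from four earlier papers, which the reader must check to be
parsimonious. We prove the whole classification from scratch, with three
simplifications.

First, if $x_1,\dots,x_t$ are the candidates of a single-peaked election
with $n$ voters, listed along the axis, then the $k$-Approval score of
$x_i$ is
\[
  n-N(x_{i-k},x_i)-N(x_{i+k},x_i),
\]
where $N(a,b)$ voters prefer $a$ to $b$. Voter control has an equally
local formula. All three dynamic programs thus become instances of one
textbook computation, with no dummy candidates, no enumeration of
neighborhoods, and no ordering of the voters.

Second, we encode a set system as a Maximin election in the plainest
way: the designated candidate beats the sets, each set beats its
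elements, and all other contests are tied. This one encoding handles
both adding and deleting candidates. For deletion, it replaces a
four-part gadget and a triangular system of equations by a single oracle
call.

Third, the voter-control reductions are shared. One pair serves both
Approval and $k$-Approval, and one pair serves both Condorcet and
Maximin. Each is verified by writing down the scores.

Section~\ref{sec:prelim} gives the background, and
Section~\ref{sec:problems} defines the problems. The classification is
stated and proved in Section~\ref{sec:results}.
Section~\ref{sec:related} traces the ideas that we borrow, and
Section~\ref{sec:conclusions} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Elections.}\quad
An election consists of $m$ candidates and $n$ voters, each of whom
ranks the candidates strictly. A set written inside a ranking is listed
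in some fixed order. We write $N(a,b)$ for the number of voters who rank
$a$ above $b$, and say that $a$ \emph{beats} $b$ if $N(a,b)>N(b,a)$.

An election is \emph{single-peaked} with respect to a linear order of
the candidates, the \emph{axis}, if no voter ranks a candidate below two
candidates that lie on opposite sides of it. It follows that
\begin{equation}\label{eq:interval}
  \text{every initial segment of every vote is an interval of the axis.}
\end{equation}
Removing candidates or voters preserves single-peakedness. In
single-peaked control problems the axis is part of the input, and it
applies to unregistered candidates and voters too.

\medskip\noindent\textbf{Voting Systems.}\quad
Under \emph{$k$-Approval} each voter gives one point to each of his or
her top $k$ candidates. Here $k$ is a constant, and \emph{Plurality} is
the case $k=1$. Under \emph{Approval} each voter gives one point to each
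member of a set of his or her choice. The \emph{Maximin} score of $c$ is
$\min_{a\ne c}N(c,a)$. These rules elect the candidates with the highest
score. The \emph{Condorcet} rule elects the Condorcet winner, who beats
all other candidates, if there is one.

A \emph{weak Condorcet winner} is a candidate whom nobody beats. As
in~\cite{wmmf}, a rule is \emph{Condorcet-consistent} if it elects
exactly the weak Condorcet winners whenever any exist. Maximin is such a
rule: the weak Condorcet winners are the candidates with score at least
$n/2$, and if there are several, they all have score exactly $n/2$.

We use the unique-winner model of~\cite{wmmf}, so \emph{$p$ wins} always
means that $p$ is the only elected candidate. A candidate with no
opponents wins.

\medskip\noindent\textbf{Computational Complexity.}\quad
A \emph{Turing} reduction between counting problems is a polynomial-time
algorithm with an oracle. The reduction is \emph{metric} if it makes one
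query, and \emph{parsimonious} if it also returns the answer unchanged.

For $h\in\{2,3\}$, an instance of \#X$h$C is a set $B$ of size $hq$ and
a family $\calS$ of $h$-element subsets of $B$. The task is to count the
\emph{exact covers}, that is, the subfamilies of $q$ sets whose union is
$B$. We rely on two published results, the same two on which the
hardness results of~\cite{wmmf} rest:
\begin{itemize}
\item \#X3C is $\sharpP$-complete under parsimonious
  reductions~\cite{hmrs}.
\item Counting perfect matchings in bipartite graphs, and hence \#X2C,
  is $\sharpP$-complete under metric reductions~\cite{valiant,zanko}.
\end{itemize}
Adding a new set made of $h$ new elements does not change the count, so
we assume that $q\ge3$ and $\calS\neq\emptyset$. Let $D\ge2$ be a number
such that no element lies in more than $D$ sets; for definiteness, take
the least one. We obtain $\calS^+$ from $\calS$ by adding singletons,
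with repetitions, until every element lies in exactly $D$ members. For a
subfamily $\calF$, let $\cov(b)$ be the number of members of $\calF$
that contain $b$.

\begin{lemma}\label{lem:cover}
Each of the following conditions is equivalent to $\calF$ being an exact
cover of $(B,\calS)$:
\begin{enumerate}
\item[(i)] $\calF\subseteq\calS^+$, $|\calF|\le q$, and $\cov(b)\ge1$
  for all $b\in B$;
\item[(ii)] $\calF\subseteq\calS$, $|\calF|=q$, and $\cov(b)\le1$ for
  all $b\in B$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sum_b\cov(b)\le h|\calF|$, with equality exactly when $\calF$
contains no singleton. Compare this with $|B|=hq$.
\end{proof}

Our only algorithmic tool is the transfer-matrix method (see,
e.g.,~\cite[Section~4.7]{stanley}).

\begin{lemma}\label{lem:window}
Fix $w\ge1$. Suppose we are given variables $y_1,\dots,y_t$ with
explicitly listed ranges, and a list of factors, each a table of
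nonnegative integers indexed by at most $w+1$ consecutive variables. The
sum, over all assignments, of the product of the factors is computable
in polynomial time.
\end{lemma}
\begin{proof}
Let $g_i$ be the product of the factors whose last variable is $y_i$.
Put $f_0=1$ and
\[
 f_i(y_{i-w+1},\dots,y_i)=\sum_{y_{i-w}}
 f_{i-1}(y_{i-w},\dots,y_{i-1})\,g_i(y_{i-w},\dots,y_i),
\]
omitting variables with index below $1$ and sums over them. By
induction, $f_i$ is the sum of $g_1\cdots g_i$ over
$y_1,\dots,y_{i-w}$, so the answer is the sum of the entries of $f_t$.
Each table has polynomially many entries, all of polynomial length.
\end{proof}

\section{Counting Variants of Control Problems}\label{sec:problems}

\begin{definition}
Fix a voting rule. We are given an election, a designated candidate $p$,
and a budget $\ell$. In \#CCAC (\#CCAV) we are also given unregistered
candidates (voters), and we count the sets of at most $\ell$ of them
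whose addition results in $p$ winning. In \#CCDC (\#CCDV) we count the
sets of at most $\ell$ candidates other than $p$ (at most $\ell$ voters)
whose deletion results in $p$ winning. These four problems are called
constructive. Their destructive variants \#DCAC, \#DCAV, \#DCDC, and
\#DCDV count the sets for which $p$ does not win.
\end{definition}

For our five rules all these problems are in $\sharpP$, since winners
are computable in polynomial time.

Call a candidate (in candidate control) or a voter (in voter control)
\emph{optional} if it may be added or deleted, and \emph{mandatory}
otherwise. Let $O$ be the set of optional participants. Let $W_s$ be the
number of $s$-element sets $X\subseteq O$ such that $p$ wins when
exactly the mandatory participants and the members of $X$ take part. The
following observations are from~\cite{wmmf}.

\begin{lemma}\label{lem:general}
For every voting rule:
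\begin{enumerate}
\item[(i)] each constructive problem and its destructive variant metric
  reduce to each other;
\item[(ii)] a control problem is in $\FP$ if the numbers $W_s$ are
  computable in polynomial time;
\item[(iii)] \#CCDV Turing reduces to \#CCAV.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The two answers add up to $\sum_{s\le\ell}\binom{|O|}{s}$.
(ii) The constructive answer is $\sum_{s\le\ell}W_s$ for adding and
$\sum_{s\ge|O|-\ell}W_s$ for deleting. (iii) Make all voters
unregistered. Subtract the answer for budget $|O|-\ell-1$ (zero if this
budget is negative) from the answer for budget $|O|$.
\end{proof}

\section{Results}\label{sec:results}

\begin{table}[t]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|ccccccc}
\hline
 & & \multicolumn{3}{c}{$k$-Approval} & & & \\
Problem & Plurality & $k=2$ & $k=3$ & $k\ge4$ & Approval & Condorcet & Maximin\\
\hline
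\#CCAC & pars. & pars. & pars. & pars. & $\FP$ & $\FP$ & pars.\\
\#CCDC & pars. & pars. & pars. & pars. & $\FP$ & $\FP$ & metric$^*$\\
\#CCAV & $\FP$ & Turing & metric & pars.$^*$ & pars. & pars. & pars.\\
\#CCDV & $\FP$ & metric & pars.$^*$ & pars.$^*$ & pars. & pars. & pars.\\
\hline
\end{tabular}
\caption{Unrestricted preferences. The entries ``pars.'', ``metric'',
and ``Turing'' mean $\sharpP$-completeness under parsimonious, metric,
and Turing reductions. Starred entries are stronger than those stated
in~\cite{wmmf}.}
\label{tab:results}
\end{table}

\begin{theorem}[Wojtas et al.~\cite{wmmf}, apart from the starred improvements]\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For unrestricted preferences, the constructive problems have
  the complexity shown in Table~\ref{tab:results}. The same table holds
  for the destructive problems, with ``metric'' in place of ``pars.''
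\item[(b)] For single-peaked preferences, all eight problems are in
  $\FP$ for $k$-Approval (for each fixed $k\ge1$), for Condorcet, and
  for every Condorcet-consistent rule.
\item[(c)] Under Approval and Condorcet, adding candidates cannot turn
  a loss of $p$ into a win, and deleting other candidates cannot turn a
  win into a loss. For single-peaked preferences, the same holds under
  every Condorcet-consistent rule.
\end{enumerate}
\end{theorem}

Part~(c) expresses the immunity entries in the table of~\cite{wmmf}.
Single-peaked voter control under Approval is left open there, and it is
not part of the theorem.

The rest of this section proves Theorem~\ref{thm:main}. By
Lemma~\ref{lem:general}, it suffices to show hardness for the
constructive problems, and our algorithms need only compute $W_s$. All
reductions plainly run in polynomial time. Unless we say otherwise, they
start from a \#X3C instance $(B,\calS)$ and use budget $q$.

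\subsection{Plurality and $k$-Approval Voting}

\noindent\textbf{Candidate Control.}\quad
We treat all $k\ge1$ together, beginning with the unrestricted case.

\begin{theorem}\label{thm:kapp-cand}
For each $k\ge1$, $k$-Approval-\#CCAC and $k$-Approval-\#CCDC are
$\sharpP$-complete under parsimonious reductions.
\end{theorem}
\begin{proof}
The candidates are $p$, the elements of $B$, the sets in $\calS$, and
some dummies. We write $\vote{a_1>\dots>a_j}$ for a vote that starts
with $k-1$ dummies created for this vote alone, continues with
$a_1>\dots>a_j$, and ends with all other candidates, $p$ being last if
it is not listed. If all dummies and some $a_i$ take part, the vote
gives points to its own dummies and to the first participating $a_i$.

\emph{Adding.} The unregistered candidates are the sets. There are four
votes $\vote{p}$. For each $b\in B$ there are three votes $\vote{b}$ and
one vote $\vote{\{S\in\calS: b\in S\}>b}$. After we add $\calF$,
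candidate $p$ has $4$ points, each added set has at most $3$, and each
dummy has $1$. An element has $3$ points if $\calF$ covers it, and $4$
otherwise. So $p$ wins exactly if $\calF$ covers $B$, and
Lemma~\ref{lem:cover}(i) applies.

\emph{Deleting.} For each $S\in\calS$ there are three votes $\vote{S>p}$
and, for each $b\in S$, one vote $\vote{S>b}$. For each $b\in B$ there
are also $3q-2$ votes $\vote{b}$. Suppose that $p$ wins after we delete
$j$ sets and at most $q-j$ other candidates. Some element survives, and
it has at least $3q-2$ points. A vote that ranks $p$ last still has at
least $(3q+k-1)-q\ge k$ candidates above $p$. A vote $\vote{S>p}$ gives
$p$ a point only if $S$ or one of that vote's own dummies is deleted.
Hence $p$ has at most $3j+(q-j)$ points. Thus $q+2j\ge3q-1$, which
forces $j=q$.

It remains to consider the deletion of a family $\calF$ of $q$ sets.
Then $p$ has $3q\ge9$ points, each surviving set has $6$, each dummy has
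$1$, and element $b$ has $3q-2+\cov(b)$. So $p$ wins exactly if
$\cov(b)\le1$ for all $b$, and Lemma~\ref{lem:cover}(ii) applies.
\end{proof}

In the single-peaked case, two pairwise contests determine each score.

\begin{lemma}\label{lem:score}
Let $x_1,\dots,x_t$ be the candidates of a single-peaked election, in
axis order. The $k$-Approval score of $x_i$ is
\begin{equation}\label{eq:score}
  n-N(x_{i-k},x_i)-N(x_{i+k},x_i),
\end{equation}
where a term with an index outside $\{1,\dots,t\}$ is zero.
\end{lemma}
\begin{proof}
Fix a vote, and let $I$ consist of $x_i$ and the candidates ranked above
it. By~\eqref{eq:interval}, both $I$ and $I\setminus\{x_i\}$ are
intervals, so $x_i$ is an endpoint of $I$. The vote gives $x_i$ no point
exactly if $|I|>k$, that is, if $I$ contains $x_{i-k}$ or $x_{i+k}$. It
cannot contain both.
\end{proof}

\begin{theorem}\label{thm:kapp-cand-sp}
For each $k\ge1$ and single-peaked preferences, the four candidate
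control problems for $k$-Approval are in $\FP$.
\end{theorem}
\begin{proof}
Fix $s$, and let $t$ be $s$ plus the number of mandatory candidates.
Listing the participants in axis order identifies the choices of $s$
optional candidates with the sequences $(x_1,\dots,x_t)$ such that
\begin{itemize}
\item each $x_i$ precedes $x_{i+1}$ on the axis, and no mandatory
  candidate lies before $x_1$, between two consecutive entries, or after
  $x_t$.
\end{itemize}
Such a sequence contains $p$ exactly once, and $p$ wins with score $z$
if and only if
\begin{itemize}
\item for each $i$, the value of~\eqref{eq:score} equals $z$ when
  $x_i=p$, and is less than $z$ otherwise.
\end{itemize}
The numbers $N(a,b)$ do not depend on which other candidates take part.
So all these conditions are $0/1$ factors on at most $2k+1$ consecutive
entries, and Lemma~\ref{lem:window} counts the sequences that satisfy
them. Summing over $z=0,\dots,n$ gives $W_s$.
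\end{proof}

\noindent\textbf{Voter Control.}\quad
The next two reductions work for Approval as well.

\begin{theorem}\label{thm:kapp-voter}
For $h\in\{2,3\}$, \#X$h$C parsimoniously reduces to
$k$-Approval-\#CCAV for each $k\ge h+1$, to $k$-Approval-\#CCDV for each
$k\ge h$, and to both of these problems for Approval. Moreover,
$2$-Approval-\#CCAV is $\sharpP$-complete under Turing reductions.
\end{theorem}
\begin{proof}
The candidates are $p$ and the elements of $B$. We describe each ballot
by the set that it approves. Under $k$-Approval, we fill its top $k$
positions with dummies created for this ballot alone. Each dummy has at
most one point.

\emph{Adding.} For each $b\in B$ there are $q-2$ registered ballots
$\{b\}$. For each $S\in\calS$ there is an unregistered ballot
$\{p\}\cup S$. After we add the ballots of $\calF$, candidate $p$ has
$|\calF|$ points and $b$ has $q-2+\cov(b)$. If $p$ wins, then
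$\calF\neq\emptyset$, so some element has at least $q-1$ points. Hence
$|\calF|=q$ and $\cov(b)\le1$ for all $b$, so $\calF$ is an exact cover.
Conversely, an exact cover gives $p$ score $q$ and everyone else at most
$q-1$.

\emph{Deleting.} There are $D$ ballots $\{p\}$, and one ballot $S$ for
each $S\in\calS^+$. Thus $p$ and all elements start with $D$ points. For
$p$ to win, every element must lose a point, so the deleted members of
$\calS^+$ must cover $B$. By Lemma~\ref{lem:cover}(i) they form an exact
cover, which uses up the budget. Conversely, deleting an exact cover
leaves $p$ with $D$ points and everyone else with at most $D-1$.

The last claim follows from the hardness of $2$-Approval-\#CCDV and
Lemma~\ref{lem:general}(iii).
\end{proof}

Taking $h=3$ gives the parsimonious voter-control entries for Approval
and $k$-Approval in Table~\ref{tab:results}. Taking $h=2$ gives the two
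metric ones.

\begin{theorem}\label{thm:kapp-voter-sp}
The four voter control problems are in $\FP$ for Plurality with
unrestricted preferences, and for $k$-Approval, for each $k\ge1$, with
single-peaked preferences.
\end{theorem}
\begin{proof}
List the candidates as $c_1,\dots,c_m$ along the axis, or in any order
if $k=1$. In both cases the top $k$ candidates of each voter form an
interval. Say that the voter has \emph{type} $i$ if this interval starts
at $c_i$. Let there be $u_i$ mandatory and $o_i$ optional voters of type
$i$.

For a choice of optional voters, let $y_i$ be the number of
participating voters of type at most $i$, with $y_i=0$ for $i\le0$. Then
the score of $c_i$ is $y_i-y_{i-k}$. A given sequence $(y_1,\dots,y_m)$
arises from exactly
\[
  \prod_{i=1}^m\binom{o_i}{y_i-y_{i-1}-u_i}
\]
choices, where out-of-range binomial coefficients are zero. To count the
choices of size $s$ for which $p$ wins with score $z$, multiply by the
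indicators of the conditions
\[
  y_m=s+\textstyle\sum_iu_i,\qquad
  y_i-y_{i-k}=z\ \text{ if }c_i=p,\qquad
  y_i-y_{i-k}<z\ \text{ if }c_i\ne p,
\]
and sum over all sequences. Each factor involves at most $k+1$
consecutive variables, each ranging from $0$ to the total number of
voters. So Lemma~\ref{lem:window} applies, and summing over $z$ gives
$W_s$.
\end{proof}

\subsection{Approval Voting and Condorcet Voting}

Theorem~\ref{thm:kapp-voter} has settled voter control for Approval. For
Condorcet we use reductions that also settle Maximin.

\begin{theorem}\label{thm:cond-voter}
For Condorcet and for Maximin, \#CCAV and \#CCDV are $\sharpP$-complete
under parsimonious reductions.
\end{theorem}
\begin{proof}
The candidates are $p$, a rival $d$, and the elements of $B$. Every
voter ranks $d$ first or last, so the Maximin score of $d$ is the number
of voters who rank $d$ first. We show that $p$ wins under Maximin only
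if the added or deleted voters form an exact cover, and that every exact
cover makes $p$ the Condorcet winner. This suffices for both rules,
because a Condorcet winner wins under Maximin.

\emph{Adding.} There are $q-1$ registered votes $d>p>B$. For each
$S\in\calS$ there is an unregistered vote $B\setminus S>p>S>d$. After we
add $\calF$, the score of $d$ is $q-1$, while
\[
  N(p,d)=|\calF|,\qquad N(p,b)=q-1+\cov(b).
\]
If $p$ wins under Maximin, then $\cov(b)\ge1$ for all $b$, so $\calF$ is
an exact cover. Conversely, after adding an exact cover, $q$ of the
$2q-1$ voters support $p$ against each opponent.

\emph{Deleting.} Let $M=|\calS^+|$ and $T=M-q+1$. Counting incidences
gives $3qD\le3M$, so $T-D\ge(q-1)(D-1)\ge0$. The votes are
\[
\begin{array}{ll}
  d>S>p>B\setminus S & \text{once for each } S\in\calS^+,\\
  p>B>d & D \text{ times},\\
  B>p>d & T-D \text{ times}.
\end{array}
\]
Let $\calF\subseteq\calS^+$ correspond to the deleted votes of the first
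kind. The score of $d$ is $M-|\calF|$, and $N(p,d)\le T$. So if $p$ wins
under Maximin, then $|\calF|=q$ and no other vote is deleted. For any
deletion of this form, the score of $d$ is $T-1$, while
\[
  N(p,d)=T,\qquad N(p,b)=(M-D)-(q-\cov(b))+D=T-1+\cov(b).
\]
Again, $p$ can win only if $\calF$ covers $B$, and so is an exact cover.
Conversely, after deleting an exact cover, $T$ of the $2T-1$ voters
support $p$ against each opponent.
\end{proof}

For single-peaked preferences we need the median voter
theorem~\cite{black}, in the following form.

\begin{lemma}\label{lem:median}
In a single-peaked election, $p$ is the Condorcet winner exactly if it
beats its (at most two) neighbors on the axis. Under every
Condorcet-consistent rule, $p$ wins exactly if it is the Condorcet
winner.
\end{lemma}
\begin{proof}
By~\eqref{eq:interval}, a voter who prefers $a$ to $c$ also prefers the
neighbor of $c$ on $a$'s side to $c$. So a candidate is a Condorcet
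winner if it beats its neighbors, and a weak one if neither neighbor
beats it.

Let $x_1,\dots,x_t$ be the axis, and put
$\mu_i=N(x_i,x_{i+1})-N(x_{i+1},x_i)$, with $\mu_0=-\infty$ and
$\mu_t=+\infty$. A voter with $x_i>x_{i+1}$ also has $x_{i+1}>x_{i+2}$,
so the $\mu_i$ are nondecreasing. Take the least $i$ with $\mu_i\ge0$.
If $\mu_i>0$, then $x_i$ is the Condorcet winner, and hence the only
weak one. If $\mu_i=0$, then $x_i$ and $x_{i+1}$ are both weak Condorcet
winners, so nobody wins under either rule.
\end{proof}

\begin{theorem}\label{thm:cond-easy}
The four candidate control problems are in $\FP$ for Approval and
Condorcet. For single-peaked preferences, all eight problems are in
$\FP$ for Condorcet and for every Condorcet-consistent rule. Moreover,
Theorem~\ref{thm:main}(c) holds.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:median}, it suffices to consider Approval and
Condorcet.

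\emph{Candidates.} Call $c\ne p$ a \emph{blocker} if $c$ has at least as
many approvals as $p$ (for Approval), or if $p$ does not beat $c$ (for
Condorcet). This does not depend on the other candidates, and $p$ wins
exactly if no blocker takes part. This proves
Theorem~\ref{thm:main}(c). Also, $W_s=0$ if some blocker is mandatory.
Otherwise $W_s=\binom{|O|-\beta}{s}$, where $\beta$ is the number of
blockers.

\emph{Voters, single-peaked case.} Split the optional voters into those
who prefer the left neighbor of $p$ to $p$, those who prefer the right
neighbor to $p$, and the rest. Single-peakedness makes these classes
disjoint; let their sizes be $o_1,o_2,o_3$. By Lemma~\ref{lem:median},
whether $p$ wins depends only on the numbers $s_1,s_2,s_3$ of voters
chosen from them. So $W_s$ is the sum of
$\binom{o_1}{s_1}\binom{o_2}{s_2}\binom{o_3}{s_3}$ over the winning
triples with $s_1+s_2+s_3=s$.
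\end{proof}

\subsection{Maximin Voting}

Only unrestricted candidate control remains. Given a set $B$ and a
family $\calS$ of its subsets, possibly with repetitions, let
$E(B,\calS)$ be an election with candidates $\{p\}\cup B\cup\calS$ in
which
\begin{center}
$p$ beats every set, every set beats its elements, and all other pairs tie.
\end{center}
We build it by McGarvey's method~\cite{mcgarvey}. For each required
victory of $a$ over $c$, include the votes $a>c>Y$ and
$\overleftarrow{Y}>a>c$, where $Y$ lists the other candidates and
$\overleftarrow{Y}$ is its reverse. These two votes cancel on every
other pair.

\begin{lemma}\label{lem:maximin}
Restrict $E(B,\calS)$ to any set of candidates containing $p$. Then $p$
wins under Maximin exactly if every participating element lies in a
participating set.
\end{lemma}
\begin{proof}
Nobody beats $p$, so the Maximin winners are the unbeaten candidates.
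Every set is beaten by $p$, and an element is beaten precisely by the
sets containing it.
\end{proof}

\begin{theorem}\label{thm:maximin-cand}
Maximin-\#CCAC is $\sharpP$-complete under parsimonious reductions, and
Maximin-\#CCDC is $\sharpP$-complete under metric reductions.
\end{theorem}
\begin{proof}
\emph{Adding.} Take $E(B,\calS)$ with the sets unregistered. By
Lemmas~\ref{lem:maximin} and~\ref{lem:cover}(i), the solutions are the
exact covers.

\emph{Deleting.} Let $\sigma=|\calS|$, $r=\sigma+1$, $t=r\sigma+1$, and
$Q=2^r-1$. Replace each element by $t$ copies that lie in the same sets,
and then each set by $r$ copies. Form the election for this set system,
and let the budget allow the deletion of all candidates but $p$.

Group the solutions by the family $\calF\subseteq\calS$ of sets that
have a surviving copy. The surviving copies of sets can be chosen in
$Q^{|\calF|}$ ways. By Lemma~\ref{lem:maximin}, the surviving copies of
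elements form an arbitrary subset of the $t\,|\bigcup\calF|$ covered
copies. So the number of solutions is
\[
  Z=\sum_{\calF\subseteq\calS}Q^{|\calF|}\,2^{t|\bigcup\calF|}.
\]
Since $\sum_{\calF}Q^{|\calF|}=2^{r\sigma}<2^t$, the families that do
not cover $B$ contribute less than $2^{t|B|}$ in total. Hence
\[
  \bigl\lfloor Z/2^{t|B|}\bigr\rfloor=\sum_i a_iQ^i,
\]
where $a_i$ is the number of covers of $B$ by $i$ sets from $\calS$. As
$a_i\le2^\sigma<Q$, the numbers $a_i$ are the base-$Q$ digits of this
integer. The digit $a_q$ is the number of exact covers.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The hardness entries
come from Theorems~\ref{thm:kapp-cand}, \ref{thm:kapp-voter},
\ref{thm:cond-voter}, and~\ref{thm:maximin-cand}. The algorithms and
part~(c) come from Theorems~\ref{thm:kapp-cand-sp},
\ref{thm:kapp-voter-sp}, and~\ref{thm:cond-easy}.

\section{Related Work}\label{sec:related}

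The classification is due to Wojtas et al.~\cite{wmmf}, and several of
their short arguments reappear here with little change. These are
Lemma~\ref{lem:general}, the binomial sums in
Theorem~\ref{thm:cond-easy}, and the perfect-matching reductions behind
the case $h=2$ of Theorem~\ref{thm:kapp-voter}. They also prove that a
single-peaked $k$-Approval score is determined by nearby candidates,
extending the treatment of Plurality by Faliszewski et
al.~\cite{shield}. Lemma~\ref{lem:score} replaces that statement with an
explicit formula. The immunity results go back to~\cite{btt,hhr}, and
single-peaked control for Condorcet-consistent rules was studied by
Brandt et al.~\cite{bbhh}.

Reductions from covering problems are the standard route to hardness of
control, and ours descend from earlier ones. The proof in~\cite{wmmf}
imports reductions from~\cite{nearly} for Plurality and $k$-Approval
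candidate control, from~\cite{hhr} for Approval, from~\cite{llull} for
Condorcet, and from~\cite{multimode} for Maximin.
Theorem~\ref{thm:kapp-voter} is close to the X3C reductions of
Hemaspaandra, Hemaspaandra, and Rothe~\cite{hhr} and of Lin~\cite{lin}.
Theorem~\ref{thm:cond-voter} pares down the Maximin constructions of
Faliszewski, Hemaspaandra, and Hemaspaandra~\cite{multimode}, from which
we take the rival of known score and the votes $B\setminus S>p>S>d$.

Among later papers, the closest is that of Imber and
Kimelfeld~\cite{ik}, who study voters that attend independently at
random. They give a short Plurality algorithm that conditions on the
score of $p$, a reduction from counting matchings for $k$-Approval, and
adaptations of the Condorcet and Maximin reductions
of~\cite{wf,multimode}. Their results concern uncertain voters with
unrestricted preferences. Schlotter and Cechl\'arov\'a~\cite{sc}, in
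work on candidate nomination under Maximin, arrange for $p$ to tie with
its rivals, so that $p$ wins exactly when each rival is beaten by
somebody. Lemma~\ref{lem:maximin} rests on the same idea. Reading a
count off the digits of one large number is a standard device in
counting complexity.

\section{Conclusions and Future Work}\label{sec:conclusions}

We have derived the classification of Wojtas et al.\ from the hardness
of counting exact covers and from one summation lemma. Four hard entries
in Table~\ref{tab:results} are not marked as parsimonious. Their
decision variants are in P~\cite{lin,multimode}, so they cannot be
complete under parsimonious reductions unless
$\textnormal{P}=\textnormal{NP}$.

Our arguments do not decide whether $2$-Approval-\#CCAV is complete
under metric reductions. They also leave the single-peaked case open for
$k$-Approval when $k$ is part of the input, and for voter control under
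Approval. In these two settings the windows of Lemma~\ref{lem:window}
no longer have constant width.

\begin{thebibliography}{99}

\bibitem{btt}
J.~Bartholdi, III, C.~Tovey, and M.~Trick.
How hard is it to control an election?
\emph{Mathematical and Computer Modelling}, 16(8/9):27--40, 1992.

\bibitem{black}
D.~Black.
\emph{The Theory of Committees and Elections}.
Cambridge University Press, 1958.

\bibitem{bbhh}
F.~Brandt, M.~Brill, E.~Hemaspaandra, and L.~Hemaspaandra.
Bypassing combinatorial protections: Polynomial-time algorithms for
single-peaked electorates.
In \emph{Proceedings of AAAI-10}, pages 715--722, 2010.

\bibitem{multimode}
P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra.
Multimode control attacks on elections.
\emph{Journal of Artificial Intelligence Research}, 40:305--351, 2011.

\bibitem{nearly}
P.~Faliszewski, E.~Hemaspaandra, and L.~Hemaspaandra.
The complexity of manipulative attacks in nearly single-peaked
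electorates.
\emph{Artificial Intelligence}, 207:69--99, 2014.

\bibitem{llull}
P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Llull and Copeland voting computationally resist bribery and
constructive control.
\emph{Journal of Artificial Intelligence Research}, 35:275--341, 2009.

\bibitem{shield}
P.~Faliszewski, E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
The shield that never was: Societies with single-peaked preferences are
more open to manipulation and control.
\emph{Information and Computation}, 209(2):89--107, 2011.

\bibitem{hhr}
E.~Hemaspaandra, L.~Hemaspaandra, and J.~Rothe.
Anyone but him: The complexity of precluding an alternative.
\emph{Artificial Intelligence}, 171(5--6):255--285, 2007.

\bibitem{hmrs}
H.~Hunt, M.~Marathe, V.~Radhakrishnan, and R.~Stearns.
The complexity of planar counting problems.
\emph{SIAM Journal on Computing}, 27(4):1142--1167, 1998.

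\bibitem{ik}
A.~Imber and B.~Kimelfeld.
Probabilistic inference of winners in elections by independent random
voters.
arXiv:2101.12524, 2021.

\bibitem{lin}
A.~Lin.
\emph{Solving Hard Problems in Election Systems}.
PhD thesis, Rochester Institute of Technology, 2012.

\bibitem{mcgarvey}
D.~McGarvey.
A theorem on the construction of voting paradoxes.
\emph{Econometrica}, 21(4):608--610, 1953.

\bibitem{sc}
I.~Schlotter and K.~Cechl\'arov\'a.
Candidate nomination for Condorcet-consistent voting rules.
arXiv:2502.03197, 2025.

\bibitem{stanley}
R.~Stanley.
\emph{Enumerative Combinatorics}, Volume~1, second edition.
Cambridge University Press, 2012.

\bibitem{valiant}
L.~Valiant.
The complexity of computing the permanent.
\emph{Theoretical Computer Science}, 8(2):189--201, 1979.

\bibitem{wf}
K.~Wojtas and P.~Faliszewski.
Possible winners in noisy elections.
In \emph{Proceedings of AAAI-12}, pages 1499--1505, 2012.

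\bibitem{wmmf}
K.~Wojtas, K.~Magiera, T.~Mi\k{a}sko, and P.~Faliszewski.
Possible winners in noisy elections.
arXiv:1405.6630, 2014.

\bibitem{zanko}
V.~Zank\'o.
\#P-completeness via many-one reductions.
\emph{International Journal of Foundations of Computer Science},
2(1):76--82, 1991.

\end{thebibliography}
\end{document}
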